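\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sL}{\star_\Lambda}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\EE}[1]{[\![#1]\!]}

\begin{document}
\title{Tauberian theorems for translates of trace class operators and Gabor multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Skrettingland's Tauberian theorem for convolutions of sequences and operators from operators with Weyl symbol in Feichtinger's algebra to all trace class operators, and its stability part from lattices to all separated sets. We then ask whether the equivalence of the Schatten-$p$ norm of the convolution with the $\ell^p$ norm of the sequence, for a single $p$, forces the Tauberian conclusion. On a lattice it does exactly when $p\neq2$. For positive operators, and so for Gabor multipliers with one arbitrary $L^2$ window, it does for every $p$ and every set.
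\end{abstract}
\maketitle

\section{Introduction}
A basic operation of time-frequency analysis is to decompose a signal into time-frequency shifts of a window, weight the coefficients and add the pieces up again. Write $\pi(z)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$ for $z=(x,\omega)\in\R^{2d}$. Two windows $\varphi,\xi\in L^2(\R^d)$, a discrete set $\Lambda\subset\R^{2d}$ and a sequence $c$ on $\Lambda$ define the \textit{Gabor multiplier}
\[
\mathcal G_c^{\varphi,\xi}\psi=\sum_{\lambda\in\Lambda}c(\lambda)\inner{\psi}{\pi(\lambda)\varphi}\pi(\lambda)\xi .
\]
One would like to recover $c$ from this operator, and to read off the size of $c$ from its singular values. Questions of this kind were studied for lattices in \cite{Fe,BP,DT}. Skrettingland \cite{Sk} placed them in Werner's quantum harmonic analysis \cite{We} through the convolution
\[
c\sL S=\sum_{\lambda\in\Lambda}c(\lambda)\alpha_\lambda(S),\qquad \alpha_z(S)=\pi(z)S\pi(z)^*,
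\]
which is $\mathcal G_c^{\varphi,\xi}$ for the rank-one operator $S=\xi\otimes\varphi$. His Tauberian theorem \cite[Thm. 7.3]{Sk} assumes that $\Lambda$ is a lattice and that $S$ lies in the space $\B$ of operators with Weyl symbol in Feichtinger's algebra. It characterizes the injectivity of $c\mapsto c\sL S$ on $\ell^\infty$, $\ell^2$ and $\ell^1$ by the zeros of the Fourier-Wigner transform $\F_W(S)$. It also shows that injectivity on $\ell^\infty$ is equivalent to $\{\alpha_\lambda(S)\}_{\lambda\in\Lambda}$ being a Riesz sequence of Hilbert-Schmidt operators.

In the continuous theory \cite{We,KLSW} the natural hypothesis is just that $S$ is trace class. In Section \ref{sec:taub} we show that this is enough in the discrete theory too, and that the lattice can be dispensed with. By Theorem \ref{thm:taub}, the following are equivalent for every trace class $S$ and every separated set $\Lambda$.
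\begin{enumerate}[(i)]
\item The exponentials with frequencies in $\Lambda$ form a Riesz sequence on some compact set where $\F_W(S)$ has no zeros.
\item The map $c\mapsto c\star_\Gamma S$ is injective on $\ell^\infty(\Gamma)$ for each weak limit $\Gamma$ of translates of $\Lambda$.
\item $\B\sL S=\ell^1(\Lambda)$.
\item The trace norm of $c\sL S$ is equivalent to $\|c\|_{\ell^1}$.
\end{enumerate}
We call such an $S$ \textit{$\Lambda$-regular}. As a consequence there are sets of arbitrarily large density on which $c$ is stably determined by $\mathcal G_c^{\varphi,\xi}$ for \textit{all} non-zero windows. No lattice has this property.

The Riesz sequence condition of \cite{Sk} is missing from this list, and deciding what becomes of it is our main task. Call $S$ \textit{$p$-stable} if the Schatten-$p$ norm of $c\sL S$ is equivalent to $\|c\|_{\ell^p}$. For $p=2$ this is the Riesz sequence condition. Theorems \ref{thm:stable} and \ref{thm:counter} give the following answer.
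\begin{quote}
On a lattice, a $p$-stable trace class operator is $\Lambda$-regular whenever $p\ne2$. For $p=2$ this fails on every lattice. If $S$ is positive, or if $p<2$ or $p=\infty$, then $p$-stability implies $\Lambda$-regularity on every separated set.
\end{quote}
The failure at $p=2$ occurs even for Gabor multipliers: there are two windows for which the operators $\pi(\lambda)\xi\otimes\pi(\lambda)\varphi$, $\lambda\in\Z^{2d}$, form a Riesz sequence while the multiplier with $c\equiv1$ vanishes. By the last assertion above, this cannot happen with a single window.

For translates of a function, the independence of stability from $p$ is well known under a decay condition of amalgam type; see \cite{JM} for lattices and \cite{Sj,ABK,GOR} for the methods that cover general sets. Closest to Section \ref{sec:taub} is the work of Ulanovskii and Zlotnikov \cite{UZ}, who relate the stability of irregular shifts of such functions on the line to Paley-Wiener interpolation and to crystalline measures on weak limits. We reduce Theorem \ref{thm:taub} to this scalar setting by smoothing, and then use Sjöstrand's commutator argument \cite{Sj} and Beurling's weak limits, as in \cite{GOR}. Theorem \ref{thm:stable} needs other tools, because the smoothing error is small only in the trace norm. We control it by working at many scales at once, using positivity in one case and disjointness arguments in the spirit of Kadec and Pe\l czy\'nski \cite{KP} in the others.

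For lattices, the setting of \cite{Sk}, the results cover all exponents and all trace class operators. For general sets one case remains open: we do not know whether $p$-stability implies $\Lambda$-regularity when $2<p<\infty$, $S$ is not positive and no upper bound holds at a larger exponent.

\section{Conventions}
We put $n=2d$. Throughout, $\Lambda\subset\R^n$ is non-empty and \textit{separated}, meaning that distances between distinct points are bounded below. A set $\Gamma$ is a \textit{weak limit of translates} of $\Lambda$ if $\sum_{\lambda\in\Lambda}\delta_{\lambda-z_m}\to\sum_{\gamma\in\Gamma}\delta_\gamma$ vaguely for some $z_m\in\R^n$. A \textit{finite} sequence is one with finite support. Depending on its argument, $\|\cdot\|_p$ is the norm of $\ell^p$, of $L^p$ or of the Schatten class $\T^p$. Here $\T=\T^1$ is the trace class and $\T^\infty$ consists of all bounded operators on $L^2(\R^d)$. We write $\inner{T}{S}=\tr(TS^*)$ and $(\xi\otimes\varphi)\psi=\inner{\psi}{\varphi}\xi$. The symbols $\lesssim$ and $\asymp$ denote inequality and equivalence up to constants.

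With $\sigma((x,\omega),(x',\omega'))=\omega\cdot x'-x\cdot\omega'$, set
\begin{gather*}
\F_\sigma F(z)=\int F(y)e^{2\pi i\sigma(y,z)}\,dy,\qquad
\hat c(z)=\sum_{\lambda\in\Lambda}c(\lambda)e^{2\pi i\sigma(\lambda,z)},\\
c*F=\sum_{\lambda\in\Lambda}c(\lambda)F(\cdot-\lambda).
\end{gather*}
The transform $\F_\sigma$ is its own inverse. Let $\|F\|_{W^p}$ be the $\ell^p$ norm of the suprema of $|F|$ over the cubes $k+[0,1)^n$, $k\in\Z^n$. We use the standard estimates
\begin{gather}
\|c*F\|_p\le\|c*F\|_{W^p}\lesssim\|c\|_p\|F\|_{W^1},\qquad \sum_{\lambda\in\Lambda}|F(\lambda)|\lesssim\|F\|_{W^1},\label{eq:amalgam}\\
\int|\hat c|^2|F|\lesssim\|c\|_2^2\|F\|_{W^1},\label{eq:bessel}
\end{gather}
whose constants depend only on $n$ and the separation of $\Lambda$. The last one is Bessel's inequality for separated exponentials, applied on each unit cube.

\section{Spaces of operators and convolutions}
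\subsection{Quantum harmonic analysis}
Let $\check S=PSP$, where $P\psi(t)=\psi(-t)$. Werner's convolutions and the Fourier-Wigner transform are
\begin{gather*}
F\star S=\int F(z)\alpha_z(S)\,dz,\qquad T\star S(z)=\tr(T\alpha_z(\check S)),\\
\F_W(S)(x,\omega)=e^{-\pi ix\cdot\omega}\tr(\pi(-x,-\omega)S).
\end{gather*}
Thus $T\star\check S^*(z)=\inner{T}{\alpha_z(S)}$. The restriction of $T\star S$ to $\Lambda$ is denoted by $T\sL S$. We let $\B$ be the Banach space of operators with Weyl symbol in Feichtinger's algebra $S_0(\R^n)$, and recall that $S_0$ embeds in $W^1$ and consists of continuous functions. The following facts are taken from \cite{We} and \cite{LS}; see also \cite[Secs. 3--5]{Sk}.

\begin{lem}\label{lem:qha}
Let $S\in\T$ and $1\le p\le\infty$.
\begin{enumerate}[(i)]
\item The map $z\mapsto\alpha_z(S)$ is continuous in $\T$. Moreover $\|F\star S\|_p\le\|F\|_p\|S\|_1$ and $\|T\star S\|_p\le\|T\|_p\|S\|_1$.
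\item $\F_W(S)$ is bounded and continuous, $\|\F_W(S)\|_2=\|S\|_2$ and $\F_W(\check S^*)=\overline{\F_W(S)}$. For $F\in L^1$, $T\in\T$ and $c\in\ell^1$,
\begin{gather*}
\F_W(F\star S)=\F_\sigma(F)\F_W(S),\qquad \F_W(c\sL S)=\hat c\,\F_W(S),\\
\F_\sigma(T\star S)=\F_W(T)\F_W(S).
\end{gather*}
\item $\B$ embeds densely in $\T$, is invariant under $T\mapsto T^*$ and $T\mapsto\check T$, and contains $\xi\otimes\eta$ for Schwartz functions $\xi,\eta$. The map $\F_W:\B\to S_0$ is an isomorphism. For $T\in\B$ we have $\|F\star T\|_\B\le\|F\|_1\|T\|_\B$ and $\|T\star S\|_{S_0}\lesssim\|T\|_\B\|S\|_1$.
\end{enumerate}
\end{lem}

By (iii) and \eqref{eq:amalgam}, for $c\in\ell^\infty(\Lambda)$ and $S\in\T$ the formula $\inner{c\sL S}{T}=\sum_\lambda c(\lambda)\inner{\alpha_\lambda(S)}{T}$ defines $c\sL S$ as a bounded antilinear functional on $\B$. We write $c\sL S\in\T^p$ if this functional is given by an operator in $\T^p$. The same estimate yields
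\begin{equation}\label{eq:bounded}
\|c\sL S\|_{\B'}\lesssim\|c\|_\infty\|S\|_1,\qquad \|c\sL T\|_\infty\lesssim\|c\|_\infty\|T\|_\B .
\end{equation}

\subsection{Smoothing}
Let $G$ be the projection onto the Gaussian $e^{-\pi t\cdot t}$, so that $\F_W(G)(z)=e^{-\pi|z|^2/2}$. To $S\in\T$ we attach the function
\[
a=S\star G\in S_0,\qquad \F_\sigma(a)=e^{-\pi|z|^2/2}\F_W(S).
\]
Fix a Schwartz probability density $\rho$ with $\F_\sigma\rho$ compactly supported, and put $\rho_t=t^{-n}\rho(\cdot/t)$ and $S_t=\rho_t\star S$. Then $\|S-S_t\|_1\to0$ as $t\to0$. Define $H_t\in\B$ by $\F_W(H_t)=e^{\pi|z|^2/2}\F_\sigma(\rho_t)$, and let $C_t=\|H_t\|_1$. Comparing Fourier-Wigner transforms gives $S_t=a\star H_t\in\B$. Hence $c\sL S_t=(c*a)\star H_t$ and
\begin{equation}\label{eq:smooth}
\|c\sL S_t\|_p\le C_t\|c*a\|_p .
\end{equation}
Since also $c*a(z)=\inner{c\sL S}{\alpha_z(G)}$, letting $t\to0$ and using \eqref{eq:bounded} shows that
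\begin{equation}\label{eq:null}
c\sL S=0\iff c*a=0\qquad\text{for } c\in\ell^\infty(\Lambda).
\end{equation}

\subsection{Inequalities for Schatten norms}
Besides H\"older's inequality and complex interpolation, we need three inequalities from \cite{Mc}.

\begin{lem}\label{lem:mc}
\begin{enumerate}[(i)]
\item If $X,Y\ge0$ and $1\le p<\infty$, then $\|X\|_p^p+\|Y\|_p^p\le\|X+Y\|_p^p$.
\item If $0<q\le1$, then $\|X+Y\|_q^q\le\|X\|_q^q+\|Y\|_q^q$.
\item If $1\le p\le2$, then $\|X+Y\|_p^p+\|X-Y\|_p^p\le2\|X\|_p^p+2\|Y\|_p^p$. The reverse inequality holds for $2\le p<\infty$.
\end{enumerate}
\end{lem}

Iterating (iii), for independent symmetric random operators $X_k$ we get
\begin{equation}\label{eq:type}
\E\Big\|\sum X_k\Big\|_p^p\le\sum\E\|X_k\|_p^p\ \text{ if } p\le2,\quad\text{and the reverse if }p\ge2 .
\end{equation}

\section{Tauberian theorems}\label{sec:taub}
For $S\in\T$ let $\Omega_S$ be the open set $\{z:\F_W(S)(z)\ne0\}$. We say that $S$ is \textit{$\Lambda$-regular} if there is a compact $K\subset\Omega_S$ such that
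\begin{equation}\label{eq:regular}
\|c\|_2^2\lesssim\int_K|\hat c(z)|^2\,dz\qquad\text{for all finite } c .
\end{equation}
This depends on $S$ only through the zero set of $\F_W(S)$. In particular $S$ and $\check S^*$ are $\Lambda$-regular simultaneously. All our converse results start from the next lemma, whose first step is Sjöstrand's argument \cite{Sj}.

\begin{lem}\label{lem:small}
If $S\in\T$ is not $\Lambda$-regular, then for all $1\le p\le\infty$ and $\epsilon>0$ there is a finite $c$ with $\|c\|_p=1$ and $\|c*a\|_p<\epsilon$.
\end{lem}
\begin{proof}
Suppose that $\|c\|_p\lesssim\|c*a\|_{W^p}$ for some $p$ and all finite $c$. We show that $S$ is $\Lambda$-regular.

Let $\chi(z)=\prod_i(1-|z_i|)_+$ and $\chi_k=\chi(\cdot/L-k)$ for $k\in\Z^n$ and a positive integer $L$. Then $\sum_k\chi_k=1$, so
\[
(\chi_kc)*a(z)-\chi_k(z)\,c*a(z)=\sum_l\sum_\lambda(\chi_lc)(\lambda)\,a(z-\lambda)\big(\chi_k(\lambda)-\chi_k(z)\big).
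\]
The modulus of the right side is at most $\sum_l|\chi_lc|*a_{k-l}(z)$, where
\[
a_m(z)=\begin{cases}|a(z)|\min(1,|z|_1/L)&\text{if }|m|_\infty\le2,\\ |a(z)|\,1_{L(m+[-2,2)^n)}(z)&\text{if }|m|_\infty\ge3.\end{cases}
\]
The cubes in the second line have bounded overlap and avoid $[-L,L)^n$. Therefore $\sum_m\|a_m\|_{W^1}\to0$ as $L\to\infty$. Put $x_k=\|\chi_kc\|_p$ and $y_k=\|\chi_k\cdot(c*a)\|_{W^p}$. Our assumption, applied to $\chi_kc$, and \eqref{eq:amalgam} give
\[
x_k\le Cy_k+C\sum_l\|a_{k-l}\|_{W^1}x_l
\]
with $C$ independent of $L$. For a fixed large $L$, Young's inequality yields $\|x\|_2\le2C\|y\|_2$. The support of each $\chi_k$ meets boundedly many unit cubes and points of $\Lambda$, so $\|c\|_2\lesssim\|c*a\|_{W^2}$.

By the Sobolev inequality on each unit cube and Plancherel's theorem,
\[
\|c\|_2^2\lesssim\int|\hat c|^2w,\qquad w(z)=(1+|z|^2)^ne^{-\pi|z|^2}|\F_W(S)(z)|^2 .
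\]
The set $K=\{w\ge\eta\}$ is a compact subset of $\Omega_S$ for each $\eta>0$. By \eqref{eq:bessel} its complement contributes at most a constant times $\|\min(w,\eta)\|_{W^1}\|c\|_2^2$. For small $\eta$ this can be absorbed in the left side, and \eqref{eq:regular} follows.
\end{proof}

\begin{thm}\label{thm:taub}
Let $S\in\T$ and let $\Lambda$ be separated. The following are equivalent.
\begin{enumerate}[(i)]
\item $S$ is $\Lambda$-regular.
\item If $\Gamma$ is a weak limit of translates of $\Lambda$, $c\in\ell^\infty(\Gamma)$ and $c\star_\Gamma S=0$, then $c=0$.
\item $\B\sL S=\ell^1(\Lambda)$.
\item $\|c\sL S\|_1\asymp\|c\|_1$ for all finite $c$.
\end{enumerate}
In this case there is a bounded family $\{R_\lambda\}_{\lambda\in\Lambda}$ in $\B$ with
\begin{equation}\label{eq:recover}
c(\lambda)=\inner{c\sL S}{R_\lambda}\qquad\text{for all }c\in\ell^\infty(\Lambda),
\end{equation}
and a constant $C$ such that for all $1\le p\le\infty$ and $c\in\ell^\infty(\Lambda)$,
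\begin{equation}\label{eq:lower}
\|c\|_p\le C\|c\sL S\|_p\qquad\text{whenever }c\sL S\in\T^p .
\end{equation}
\end{thm}
\begin{proof}
Assume (i). The functionals $\hat c\mapsto c(\lambda)$ are uniformly bounded in the norm of $L^2(K)$, so they are represented by a bounded family $h_\lambda\in L^2(K)$. The functions $g_\lambda=\F_\sigma h_\lambda$ are uniformly bounded and satisfy $g_\lambda(\mu)=\delta_{\lambda,\mu}$ on $\Lambda$. We localize them in the usual way (compare \cite[Cor. 3.4]{LO}). Choose a Schwartz function $\phi$ with $\phi(0)=1$ such that $K'=K+\operatorname{supp}\F_\sigma\phi$ is a compact subset of $\Omega_S$, and put $f_\lambda=g_\lambda\,\phi(\cdot-\lambda)$. Then $f_\lambda(\mu)=\delta_{\lambda,\mu}$ and $\F_\sigma f_\lambda$ is supported in $K'$.

The function $\F_\sigma a$ has no zeros on $K'$. Wiener's lemma \cite{RS} therefore provides $h\in L^1$ with $\F_\sigma h\cdot\overline{\F_\sigma a}=1$ on $K'$. The operator $H=h\star G\in\B$ satisfies $\F_W(H)\overline{\F_W(S)}=1$ on $K'$. The operators $R_\lambda=f_\lambda\star H$ are bounded in $\B$, and $R_\lambda\star\check S^*=f_\lambda$ because the two sides have the same Fourier transform. Thus $\inner{R_\lambda}{\alpha_\mu(S)}=\delta_{\lambda,\mu}$, which is \eqref{eq:recover}. If $X=c\sL S\in\T^p$, it follows that
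\[
|c(\lambda)|\lesssim\int|\phi(z-\lambda)|\,|X\star\check H^*(z)|\,dz .
\]
Schur's test and Lemma \ref{lem:qha}(i) now give \eqref{eq:lower}.

In particular (iv) holds, as the upper bound there is the triangle inequality. Inequality \eqref{eq:regular} passes to translates and to weak limits of $\Lambda$, so \eqref{eq:recover} applied on $\Gamma$ gives (ii). Applying the construction to $\check S^*$ gives a bounded family $R'_\lambda\in\B$ with $R'_\lambda\sL S=\delta_\lambda$. Then $(\sum_\lambda b(\lambda)R'_\lambda)\sL S=b$ for all $b\in\ell^1$, which is (iii).

Now assume that (i) fails. By \eqref{eq:smooth} and \eqref{eq:bounded},
\begin{align}
\|c\sL S\|_1&\le\|c\|_1\|S-S_t\|_1+C_t\|c*a\|_1,\label{eq:l1}\\
\|c\sL S\|_{\B'}&\lesssim\|c\|_\infty\|S-S_t\|_1+C_t\|c*a\|_\infty .\label{eq:linf}
\end{align}
Choosing first $t$ and then $c$ by Lemma \ref{lem:small}, we see from \eqref{eq:l1} that (iv) fails. If (iii) held, the open mapping theorem would give a bounded family $T_\lambda\in\B$ with $T_\lambda\sL S=\delta_\lambda$, and so $\|c\|_\infty\lesssim\|c\sL\check S^*\|_{\B'}$. This contradicts Lemma \ref{lem:small} and \eqref{eq:linf} for $\check S^*$.

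Finally, take finite $c_m$ and points $\lambda_m$ with $\|c_m\|_\infty=|c_m(\lambda_m)|=1$ and $\|c_m*a\|_\infty\to0$. Along a subsequence, $\Lambda-\lambda_m$ converges weakly to a set $\Gamma\ni0$, and $\sum_\lambda c_m(\lambda)\delta_{\lambda-\lambda_m}$ converges vaguely to $\sum_{\gamma\in\Gamma}u(\gamma)\delta_\gamma$ with $\|u\|_\infty=|u(0)|=1$. As $a$ is continuous and lies in $W^1$, we get $u*a=0$. By \eqref{eq:null}, (ii) fails.
\end{proof}

\subsection{Lattices}
Let $\Lambda$ be a lattice, with adjoint lattice $\Lambda^\circ=\{z:\sigma(\lambda,z)\in\Z\text{ for all }\lambda\in\Lambda\}$. Let $Z_S\subset\R^n/\Lambda^\circ$ be the closed set of cosets on which $\F_W(S)$ vanishes identically. For $S\in\B$ this is the zero set used in \cite[Thm. 7.3]{Sk}, since the Fourier series of $S\sL\check S^*$ is the periodization of $|\F_W(S)|^2$. For general $S\in\T$ that sequence need not be summable, but $Z_S$ still makes sense.

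If $\zeta+\Lambda^\circ\in Z_S$, then
\begin{equation}\label{eq:wave}
u*a=0\quad\text{and}\quad u\sL S=0\qquad\text{for }u(\lambda)=e^{-2\pi i\sigma(\lambda,\zeta)} .
\end{equation}
Indeed, $e^{2\pi i\sigma(z,\zeta)}u*a(z)$ is continuous and $\Lambda$-periodic, and its Fourier coefficients are multiples of the numbers $\F_\sigma a(\zeta+\lambda^\circ)=0$.

\begin{cor}\label{cor:lattice}
Let $\Lambda$ be a lattice and $S\in\T$. Within each line the statements are equivalent.
\begin{enumerate}
\item $Z_S=\emptyset$; $S$ is $\Lambda$-regular; $c\mapsto c\sL S$ is injective on $\ell^\infty$; $\B\sL S$ is dense in $\ell^1$.
\item $Z_S$ has measure zero; $c\mapsto c\sL S$ is injective on $\ell^2$; $\B\sL S$ is dense in $\ell^2$.
\item $Z_S$ has empty interior; $c\mapsto c\sL S$ is injective on $\ell^1$; $\B\sL S$ is weak*-dense in $\ell^\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
If $Z_S=\emptyset$, some compact subset of $\Omega_S$ meets every coset of $\Lambda^\circ$, and Parseval's identity gives \eqref{eq:regular}. Regularity implies injectivity on $\ell^\infty$ by \eqref{eq:recover}, and this implies $Z_S=\emptyset$ by \eqref{eq:wave}. For $c\in\ell^2$ the function $c*a\in L^2$ has Fourier transform $\hat c\,\F_\sigma a$. So $c\sL S=0$ exactly when $\hat c$ vanishes a.e. outside $Z_S$. Testing with indicator functions and with smooth bump functions gives the first equivalences in (2) and (3). By the Hahn-Banach theorem, each density statement is equivalent to the corresponding injectivity statement for $\check S^*$, and $Z_{\check S^*}=Z_S$.
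\end{proof}

\subsection{Sets that work for all windows}
Let $\Delta\subset\R^n\times\R$ be a lattice on which both coordinate projections are injective with dense range, and let $I$ be a bounded half-open interval. The set $\Lambda=\{z:(z,s)\in\Delta\text{ for some }s\in I\}$ is called a \textit{simple quasicrystal}. It is separated, and its density $D(\Lambda)$ is $|I|$ divided by the covolume of $\Delta$. For a finite union $K$ of cubes, \eqref{eq:regular} holds if $|K|>D(\Lambda)$, by a theorem of Matei and Meyer \cite{MM} (see also \cite{GL}). It fails if $|K|<D(\Lambda)$, by Landau's theorem \cite{La}.

\begin{cor}\label{cor:universal}
If $\Lambda$ is a simple quasicrystal, then $S\in\T$ is $\Lambda$-regular if and only if $|\Omega_S|>D(\Lambda)$. In particular, \eqref{eq:recover} and \eqref{eq:lower} hold for $S=\xi\otimes\varphi$ with any non-zero $\xi,\varphi\in L^2(\R^d)$.
\end{cor}
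\begin{proof}
The non-empty open set $\Omega_S$ is exhausted by compact finite unions of cubes, each of measure less than $|\Omega_S|$. This proves the first claim. If $S=\xi\otimes\varphi\neq0$, then $|\F_W(S)(z)|=|\inner{\xi}{\pi(z)\varphi}|$, and this function is non-zero on a set of infinite measure \cite{Jam,Jan}.
\end{proof}

\begin{rem}
No lattice works for all windows. If $0\ne\lambda\in\Lambda$, then $\pi(\lambda)$ is not a scalar and commutes with every $\pi(\lambda^\circ)$. Take $\xi$ in the range and $\varphi$ in the kernel of a non-trivial spectral projection of $\pi(\lambda)$. Then $\inner{\xi}{\pi(\lambda^\circ)\varphi}=0$ on $\Lambda^\circ$, so $1\sL(\xi\otimes\varphi)=0$ by \eqref{eq:wave}.
\end{rem}

\section{Stable sequences of translated operators in $\T^p$}\label{sec:stable}
We say that $S\in\T$ is \textit{$p$-stable} over $\Lambda$ if there are $A,B>0$ with
\begin{equation}\label{eq:stable}
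A\|c\|_p\le\|c\sL S\|_p\le B\|c\|_p\qquad\text{for all finite }c .
\end{equation}
Our standing assumption on $\Lambda$ costs nothing here, since the lower bound and the continuity of $z\mapsto\alpha_z(S)$ force $\Lambda$ to be separated.

\begin{thm}\label{thm:stable}
Let $1\le p\le\infty$ and let $S\in\T$ be $p$-stable over $\Lambda$. Then $S$ is $\Lambda$-regular in each of the following cases.
\begin{enumerate}[(a)]
\item $S\ge0$.
\item $p<2$ or $p=\infty$.
\item $\Lambda$ is a lattice and $p\ne2$.
\item The upper bound in \eqref{eq:stable} also holds for some exponent $q>p$.
\end{enumerate}
\end{thm}

Let $E_\Lambda(S)$ be the set of $p\in[1,\infty]$ for which $S$ is $p$-stable.

\begin{cor}\label{cor:exponents}
If $S\in\T$ is $\Lambda$-regular, then $E_\Lambda(S)$ is an interval containing $1$, namely the set of exponents for which the upper bound holds. Otherwise $E_\Lambda(S)$ has at most one point. In the latter case it is contained in $\{2\}$ if $\Lambda$ is a lattice, and it is empty if $S\ge0$ or $S\in\B$.
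\end{cor}
\begin{proof}
The first claim follows from \eqref{eq:lower} and interpolation of the upper bound. The others follow from Theorem \ref{thm:stable}, because for $S\in\B$ the upper bound holds with $q=\infty$ by \eqref{eq:bounded}.
\end{proof}

For a lattice and $S\in\B$ we recover the Riesz sequence criterion of \cite[Thm. 7.3]{Sk}. The rest of this section proves Theorem \ref{thm:stable}.

\subsection{The endpoints and case (d)}
The case $p=1$ is part of Theorem \ref{thm:taub}. Let $p=\infty$. The inequalities \eqref{eq:stable} pass to every weak limit $\Gamma$ of translates of $\Lambda$, so $c\mapsto c\star_\Gamma S$ embeds $c_0(\Gamma)$ isomorphically in the compact operators. Its adjoint $T\mapsto(\inner{T}{\alpha_\gamma(S)})_\gamma$ is then bounded from $\T$ onto $\ell^1(\Gamma)$, and the image of $\B$ is dense. A bounded $u$ with $u\star_\Gamma S=0$ annihilates this image, so $u=0$. This is condition (ii) of Theorem \ref{thm:taub}.

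From now on $1<p<\infty$. We assume that \eqref{eq:stable} holds and that $S$ is \textit{not} $\Lambda$-regular, and derive a contradiction.

In case (d), the maps $c\mapsto c\sL(S-S_t)$ are uniformly bounded from $\ell^q$ to $\T^q$, since $c\sL S_t=\rho_t\star(c\sL S)$. Their norms from $\ell^1$ to $\T^1$ tend to $0$ with $t$. By interpolation, so do their norms from $\ell^p$ to $\T^p$. Now \eqref{eq:smooth} and Lemma \ref{lem:small} contradict the lower bound.

\subsection{Random grids}
All side lengths below are powers of $2$. Let $\D_L$ be the partition of $\R^n$ into the cubes $\theta+L(k+[0,1)^n)$, $k\in\Z^n$. The shift $\theta$ is the same for all $L$. It is uniformly distributed in $[0,L_*)^n$, where $L_*$ is the largest side length in use. For finite $c$ and $T\in\T$ put
\[
\Phi_L(c,T)=\Big(\sum_{Q\in\D_L}\|(1_Qc)\sL T\|_p^p\Big)^{1/p}.
\]
This is a seminorm in $T$, and it does not change when $T$ is replaced by $\alpha_z(T)$. If $\kappa_L$ is the largest number of points of $\Lambda$ in a cube of side $L$, then for $\|c\|_p=1$
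\begin{equation}\label{eq:Phi}
A\le\Phi_L(c,S)\le B,\qquad \Phi_L(c,T)\le\kappa_L\|T\|_1 .
\end{equation}

\begin{lem}\label{lem:grid}
There are numbers $\delta(L)$ tending to $0$ as $L\to\infty$ with the following property. Let $c$ be finite with $\|c\|_p=1$. Let $r$ be a random function that has the constant value $1$ or $-1$ on each cube of $\D_L$. Then both $(\E\,\Phi_L(c,S_t)^p)^{1/p}$ and $(\E\|(rc)\sL S_t\|_p^p)^{1/p}$ are at most $C_t(\|c*a\|_p+\delta(L))$.
\end{lem}
\begin{proof}
Let $F=\sum_{Q\in\D_L}|(1_Qc)*a|$. By \eqref{eq:smooth}, both $\Phi_L(c,S_t)$ and $\|(rc)\sL S_t\|_p$ are at most $C_t\|F\|_p$. If $Q_z$ is the cube containing $z$, then
\[
F(z)\le|c*a(z)|+2\sum_{\lambda\notin Q_z}|c(\lambda)||a(z-\lambda)| .
\]
The probability that $\lambda\notin Q_z$ is at most $\min(1,|z-\lambda|_1/L)$. By Minkowski's inequality,
\[
(\E F(z)^p)^{1/p}\le|c*a(z)|+2|c|*b_L(z),\qquad b_L=|a|\min(1,|\cdot|_1/L)^{1/p}.
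\]
Take $L^p$ norms and use \eqref{eq:amalgam}, noting that $\|b_L\|_{W^1}\to0$.
\end{proof}

\subsection{Positive operators}
Let $S\ge0$. The idea is that $\Phi_L(|c|,S)$ increases with $L$ and is bounded, so it is almost constant over some long range of scales. Over such a range, $S$ can be replaced by $S_t$.

Put $V_\pm=\frac12(\pi(z)\pm I)S^{1/2}$ and $S_z^\pm=V_\pm V_\pm^*\ge0$. Then
\[
S_z^++S_z^-=\tfrac12(S+\alpha_z(S)),\qquad \alpha_z(S)-S=2(V_+V_-^*+V_-V_+^*),
\]
and $\|S-S_z^+\|_1\to0$ as $z\to0$. For finite $b$, the operator $b\sL(V_+V_-^*)$ is the product of a row and a column with entries $\operatorname{sgn}b(\lambda)\,|b(\lambda)|^{1/2}\pi(\lambda)V_+$ and $|b(\lambda)|^{1/2}V_-^*\pi(\lambda)^*$. H\"older's inequality thus gives
\[
\|b\sL(V_+V_-^*)\|_p^2\le\||b|\sL S_z^+\|_p\,\||b|\sL S_z^-\|_p,
\]
and likewise for $V_-V_+^*$. Let $\|c\|_p=1$ and $v=|c|$. Summing over cubes, we obtain
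\begin{equation}\label{eq:cs}
\Phi_{L'}(c,S-\alpha_z(S))\le4\,\Phi_{L'}(v,S_z^+)^{1/2}\Phi_{L'}(v,S_z^-)^{1/2}.
\end{equation}

By Lemma \ref{lem:mc}(i), $\Phi_L(v,T)$ is non-decreasing in $L$ for $T\ge0$, and
\[
\Phi_{L'}(v,S_z^+)^p+\Phi_{L'}(v,S_z^-)^p\le\Phi_{L'}\big(v,\tfrac12(S+\alpha_z(S))\big)^p\le\Phi_{L'}(v,S)^p\le B^p .
\]
Suppose that $L\le L'$ and
\begin{equation}\label{eq:flat}
\Phi_{L'}(v,S)^p-\Phi_L(v,S)^p\le B^p/N .
\end{equation}
Then, using \eqref{eq:Phi},
\[
\Phi_{L'}(v,S_z^-)^p\le\Phi_{L'}(v,S)^p-\Phi_L(v,S_z^+)^p\le \frac{B^p}{N}+pB^{p-1}\kappa_L\|S-S_z^+\|_1 .
\]
Inserting this in \eqref{eq:cs} and integrating against $\rho_t$ gives
\begin{equation}\label{eq:tail}
\Phi_{L'}(c,S-S_t)\le4B^{\frac12}\int\rho_t(z)\Big(\frac{B^p}N+pB^{p-1}\kappa_L\|S-S_z^+\|_1\Big)^{\frac1{2p}}dz .
\end{equation}
The right side does not depend on $c$, $\theta$ or $L'$. As $t\to0$ it tends to $4BN^{-1/(2p)}$.

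Fix $N$ with $4BN^{-1/(2p)}<A/2$, and let $L_0=1$. For $j=1,\dots,N$, first choose $t_j$ so that the right side of \eqref{eq:tail} is at most $A/2$ for $L=L_{j-1}$ and $t=t_j$. Then choose $L_j>L_{j-1}$ with $C_{t_j}\delta(L_j)<A/(8N)$. Finally, Lemma \ref{lem:small} gives a finite $c$ with $\|c\|_p=1$ and $C_{t_j}\|c*a\|_p<A/(8N)$ for all $j$.

By Lemma \ref{lem:grid}, there is a shift $\theta$ for which $\sum_j\Phi_{L_j}(c,S_{t_j})<A/4$. The numbers $\Phi_{L_j}(v,S)^p$ increase and lie in $[0,B^p]$, so \eqref{eq:flat} holds for some pair $(L,L')=(L_{j-1},L_j)$. For this $j$ we get
\[
A\le\Phi_{L_j}(c,S)\le\Phi_{L_j}(c,S-S_{t_j})+\Phi_{L_j}(c,S_{t_j})<\tfrac34A,
\]
a contradiction. This proves case (a).

\subsection{The case $1<p<2$}
Here and in the next subsection we construct $N$ sequences with equal moduli whose images are almost disjoint. The sum of the sequences has size $N^{1/2}$ and the sum of the images has size $N^{1/p}$, which is incompatible with \eqref{eq:stable} when $p\ne2$.

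Write $\nu(X)=\|X\|_{p/2}^{p/2}$, which is subadditive by Lemma \ref{lem:mc}(ii). Let $\mathcal R$ be the dense subspace of $\T$ spanned by the operators $\xi\otimes\eta$ with Schwartz functions $\xi,\eta$.

\begin{lem}\label{lem:disjoint}
For each $F\in\mathcal R$ there is a constant $C_F$ such that
\[
\nu\big((b\sL F)(c\sL T)\big)\le C_F\|T\|_1^{p/2}
\]
for all $T\in\T$ and all finite $b,c$ with $\|b\|_p=\|c\|_p=1$.
\end{lem}
\begin{proof}
By subadditivity we may take $F=\xi\otimes\eta$. For a unit vector $\varphi$, the function $k(z)=|\inner{\varphi}{\pi(z)\eta}|^2$ equals $\inner{\varphi\otimes\varphi}{\alpha_z(\eta\otimes\eta)}$. By Lemma \ref{lem:qha}(iii), $\|k\|_{W^1}$ is bounded independently of $\varphi$. In particular $D_\eta x=\sum_\mu x(\mu)\pi(\mu)\eta$ is bounded from $\ell^2(\Lambda)$ to $L^2$, and so is $D_\xi$. We have $b\sL F=D_\xi\diag(b)D_\eta^*$. Factor $|b|=|b|^{2-p}|b|^{p-1}$. The first factor has norm $1$ in $\ell^{p/(2-p)}$, so H\"older's inequality gives
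\[
\|(b\sL F)(c\sL T)\|_{p/2}\lesssim\|\diag(|b|^{p-1})D_\eta^*(c\sL T)\|_1 .
\]
It remains to bound the right side by a multiple of $\|T\|_1$. By the singular value decomposition we may take $T=\varphi\otimes\psi$ with unit vectors. The right side is then at most
\[
\sum_\lambda|c(\lambda)|\Big(\sum_\mu k(\mu-\lambda)|b(\mu)|^{2p-2}\Big)^{1/2}.
\]
Let $p'=p/(p-1)>2$. The matrix $(k(\mu-\lambda))$ has bounded row and column sums, so it is bounded on $\ell^{p'/2}$. The sequence $|b|^{2p-2}$ has norm $1$ in that space. H\"older's inequality in $\lambda$ completes the proof.
\end{proof}

We also need the following inequality, valid for any $Y_1,\dots,Y_N\in\T^p$:
\begin{equation}\label{eq:almost}
\Big\|\sum_jY_j\Big\|_p^p\ge\sum_j\|Y_j\|_p^p-2\sum_{i<j}\big(\nu(Y_i^*Y_j)+\nu(Y_iY_j^*)\big).
\end{equation}
Indeed, the left side is $\nu(\sum_{i,j}Y_i^*Y_j)$, which is at least $\nu(\sum_jY_j^*Y_j)-\sum_{i\ne j}\nu(Y_i^*Y_j)$. The operator $\sum_jY_j^*Y_j$ has the same non-zero singular values as the block matrix $(Y_iY_j^*)_{i,j}$. Removing the off-diagonal blocks by subadditivity gives \eqref{eq:almost}.

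Fix $N$ and put $\epsilon=A/(6N)$. For $j=1,\dots,N$ choose successively:
\begin{itemize}
\item $\eta_j>0$ with $(C_{F_i}+C_{F_i^*})\eta_j^{p/2}\le N^{-2}$ for all $i<j$;
\item $t_j$ with $\|S-S_{t_j}\|_1<\eta_j$;
\item $L_j$ with $C_{t_j}\delta(L_j)<\epsilon$;
\item $F_j\in\mathcal R$ with $\|F_j\|_1<\eta_j$ and $\kappa_{L_j}\|S-S_{t_j}-F_j\|_1<\epsilon$.
\end{itemize}
By Lemma \ref{lem:small}, take a finite $c$ with $\|c\|_p=1$ and $C_{t_j}\|c*a\|_p<\epsilon$ for all $j$. Let $r_j$ assign a random sign to each cube of $\D_{L_j}$, with all signs independent of each other and of $\theta$. Put
\[
X_j=(r_jc)\sL S,\qquad Y_j=(r_jc)\sL F_j,\qquad \EE{X}=(\E\|X\|_p^p)^{1/p}.
\]
Lemma \ref{lem:grid} gives $\EE{(r_jc)\sL S_{t_j}}\le2\epsilon$. From \eqref{eq:type}, applied for fixed $\theta$, and \eqref{eq:Phi} we get $\EE{(r_jc)\sL(S-S_{t_j}-F_j)}\le\epsilon$. Hence $\EE{X_j-Y_j}\le3\epsilon$, and $\EE{Y_j}\ge A/2$ by \eqref{eq:stable}. Lemma \ref{lem:disjoint} and \eqref{eq:almost} now yield
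\[
\EE{\textstyle\sum_jY_j}^p\ge N(A/2)^p-1 .
\]
On the other hand $\E|\sum_jr_j(\lambda)|^p\le N^{p/2}$ for each $\lambda$, so $\EE{\sum_jX_j}\le B\sqrt N$. Therefore
\[
N(A/2)^p-1\le(B\sqrt N+A/2)^p,
\]
which is false for large $N$. This completes case (b).

\subsection{Lattices and $2<p<\infty$}
We begin with an inequality for $U,Y\in\T$:
\begin{equation}\label{eq:BL}
\|U+Y\|_p^p\le\|U\|_p^p+p2^p\big(\|U\|_\infty^{p-1}\|Y\|_1+\|Y\|_p^p\big).
\end{equation}
To prove it, let $X=U+Y$ have polar decomposition $W|X|$, and put $J=W|X|^{p-1}$. Write $s_k$ for singular values. H\"older's inequality and von Neumann's trace inequality give
\[
\|X\|_p^p=\inner{U}{J}+\inner{Y}{J}\le\tfrac1p\|U\|_p^p+\big(1-\tfrac1p\big)\|X\|_p^p+\sum_ks_k(Y)s_k(X)^{p-1}.
\]
Since $s_k(X)\le\|U\|_\infty+s_k(Y)$, this implies \eqref{eq:BL}.

Let $\lambda_1,\dots,\lambda_n$ be a basis of the lattice $\Lambda$, and let $Q_L\subset\Lambda$ consist of the $L^n$ points $\sum k_i\lambda_i$ with $0\le k_i<L$. By Corollary \ref{cor:lattice} and \eqref{eq:wave} there is a unimodular sequence $u$ with $u*a=0$. On the parallelepiped spanned by the vectors $L\lambda_i$ we have $|(1_{Q_L}u)*a|\le1_{\Lambda\setminus Q_L}*|a|$. Outside it we have $|(1_{Q_L}u)*a|\le1_{Q_L}*|a|$. As $a\in L^1$, both bounds have integral $o(L^n)$ over the respective regions. So by \eqref{eq:l1},
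\begin{equation}\label{eq:folner}
X_L:=(1_{Q_L}u)\sL S\quad\text{satisfies}\quad\|X_L\|_1=o(L^n).
\end{equation}

For powers of two $L\le M$, the set $Q_M$ is tiled by the sets $\mu+Q_L$ with $\mu\in LQ_{M/L}$. With independent random signs $r_\mu$, define
\[
\Sigma_{L,M}X=\sum_{\mu\in LQ_{M/L}}r_\mu\alpha_\mu(X),\qquad \Psi_{L,M}(X)=M^{-n/p}\EE{\Sigma_{L,M}X}.
\]
By \eqref{eq:type}, $\Psi_{L,M}(X)$ is non-decreasing in $M$. Call its limit $\Psi_L(X)$. We have $\Sigma_{L,M}X_L=c\sL S$ with $|c|=1_{Q_M}$, so $\Psi_L(X_L)\le B$. We claim that for fixed $L$,
\begin{equation}\label{eq:uc}
\Psi_L(X_L-\rho_t\star X_L)\to0\qquad\text{as }t\to0 .
\end{equation}
Write $X=X_L$ and $X'=\rho_t\star X$. Since $\Sigma_{L,M}$ commutes with convolution by $\rho_t$, we have $\Psi_L(X')\le\Psi_L(X)$. Lemma \ref{lem:mc}(iii), applied to $(X\pm X')/2$, gives for every $M$
\[
\Psi_L\Big(\frac{X-X'}2\Big)^p\le\Psi_L(X)^p-\Psi_L\Big(\frac{X+X'}2\Big)^p\le\Psi_L(X)^p-\Psi_{L,M}\Big(\frac{X+X'}2\Big)^p .
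\]
The seminorm $\Psi_{L,M}$ is continuous on $\T$. Letting first $t\to0$ and then $M\to\infty$ proves \eqref{eq:uc}.

Fix $N$. We choose $L_j$ and $X_j'=\rho_{t_j}\star X_{L_j}\in\B$ successively for $j=1,\dots,N$. By \eqref{eq:bounded} there is a number $m_j$, depending only on the earlier choices, with $\sum_{i<j}\|\Sigma_{L_i,M}X_i'\|_\infty\le m_j$ for all $M$ and all signs. By \eqref{eq:folner}, choose $L_j$ with $m_j^{p-1}\|X_{L_j}\|_1\le L_j^n$. By \eqref{eq:uc}, choose $t_j$ with $\Psi_{L_j}(X_{L_j}-X_j')\le1/N$.

Let $M=\max_jL_j$ and $Y_j=\Sigma_{L_j,M}X_j'$, using independent signs for different $j$. Then $m_j^{p-1}\|Y_j\|_1\le M^n$ and $\E\|Y_j\|_p^p\le B^pM^n$. Repeated use of \eqref{eq:BL} gives
\[
\EE{\textstyle\sum_jY_j}^p\le p2^p(1+B^p)NM^n .
\]
With the same signs, write $\Sigma_{L_j,M}X_{L_j}=c_j\sL S$. For $\lambda\in Q_M$ the variables $c_j(\lambda)$ are independent, symmetric and unimodular, so $\E|\sum_jc_j(\lambda)|^p\ge N^{p/2}$. The lower bound in \eqref{eq:stable} then yields
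\[
A\sqrt N\le M^{-n/p}\EE{\textstyle\sum_jc_j\sL S}\le\big(p2^p(1+B^p)N\big)^{1/p}+1 .
\]
This is false for large $N$. Together with case (b) it proves case (c), and the proof of Theorem \ref{thm:stable} is complete.\qed

\section{The exceptional exponent}
We now show that $p=2$ has to be excluded in Theorem \ref{thm:stable}(c), and that positivity in (a) cannot be replaced by self-adjointness or by having rank one.

For $\Lambda=\Z^n$ we use the Zak transform $\varphi\mapsto\tilde\varphi$. It is a unitary map from $L^2(\R^d)$ onto $L^2(\mathbb T^n)$, where $\mathbb T^n$ is identified with $[0,1)^n$, and it turns $\pi(\lambda)$ into multiplication by $e_\lambda=e^{2\pi i\sigma(\lambda,\cdot)}$. Consequently, for finite $c$, the operator $c\sL(\xi\otimes\varphi)$ is unitarily equivalent to the integral operator with kernel
\begin{equation}\label{eq:zak}
\tilde\xi(z)\,\hat c(z-z')\,\overline{\tilde\varphi(z')} .
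\end{equation}

\begin{thm}\label{thm:counter}
\begin{enumerate}[(i)]
\item For every lattice $\Lambda$ there is a self-adjoint $S\in\T$ such that $\{\alpha_\lambda(S)\}_{\lambda\in\Lambda}$ is a Riesz sequence in $\T^2$ and $1\sL S=0$.
\item For $\Lambda=\Z^{2d}$ there is a rank-one operator with these two properties.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:wave}, it suffices in both parts to find a $2$-stable $S$ with $\F_W(S)=0$ on $\Lambda^\circ$.

(i) Fix a non-zero $\lambda_0^\circ\in\Lambda^\circ$. For $j\ge0$, a rotation followed by a squeeze gives a symplectic matrix $J_j$ with $\|J_j\|=2^j$ and $|J_j\lambda_0^\circ|=2^{-j}|\lambda_0^\circ|$. Conjugating $G$ by a metaplectic operator gives a rank-one projection $G_j$ with $\F_W(G_j)(z)=e^{-\pi|J_jz|^2/2}$. Let
\[
w_j(z)=\sum_{\lambda^\circ\in\Lambda^\circ}e^{-\pi|J_j(z+\lambda^\circ)|^2}.
\]
The multiples of $\lambda_0^\circ$ alone give $w_j(0)\gtrsim2^j$. The Fourier coefficients of $w_j$ are positive, so $w_j\le w_j(0)$. Pairing $\lambda^\circ$ with $-\lambda^\circ$ gives $w_j(z)\ge e^{-\pi|J_jz|^2}w_j(0)$. Thus $w_j(z)\asymp w_j(0)$ when $\operatorname{dist}(z,\Lambda^\circ)\lesssim2^{-j}$, uniformly in $j$.

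Let $\beta\in C_c^\infty(\R^n)$ be radially non-increasing and equal to $1$ near $0$, with support so small that its $\Lambda^\circ$-translates are disjoint. Put $\beta_0=1$, and for $j\ge1$ let $\beta_j$ be the $\Lambda^\circ$-periodization of $\beta(2^j\cdot)$. Define real sequences $b_j$ on $\Lambda$ by $\hat b_j=\beta_j-\beta_{j+1}$. They are bounded in $\ell^1$. The functions $\hat b_j$ are non-negative and vanish on $\Lambda^\circ$. They sum to $1$ off $\Lambda^\circ$, have supports of bounded overlap, and $\operatorname{dist}(z,\Lambda^\circ)\lesssim2^{-j}$ on the support of $\hat b_j$. The series
\[
S=\sum_{j\ge0}w_j(0)^{-1/2}\,b_j\sL G_j
\]
converges in $\T$ to a self-adjoint operator with $\F_W(S)=0$ on $\Lambda^\circ$. All terms of $\F_W(S)$ are non-negative, so for $z\notin\Lambda^\circ$
\[
\sum_{\lambda^\circ}|\F_W(S)(z+\lambda^\circ)|^2\asymp\sum_j\hat b_j(z)^2\frac{w_j(z)}{w_j(0)}\asymp1 .
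\]
Hence $\|c\sL S\|_2^2=\int|\hat c|^2|\F_W(S)|^2\asymp\|c\|_2^2$.

(ii) We construct non-negative $f,g\in L^1(\mathbb T^n)$ with $fg=0$ and
\[
w(y):=\int f(z)g(z-y)\,dz\asymp1\qquad\text{for all }y\ne0 .
\]
Then we take $S=\xi\otimes\varphi$ with $\tilde\xi=\sqrt f$ and $\tilde\varphi=\sqrt g$. Since $fg=0$, we have $\inner{\xi}{\pi(\lambda)\varphi}=0$ on $\Z^n=\Lambda^\circ$. By \eqref{eq:zak}, $\|c\sL S\|_2^2=\int|\hat c|^2w\asymp\|c\|_2^2$.

For $j\ge j_0$ let $z_j=(2^{-j/2},0,\dots,0)$. Let $B_j$ and $B_j^*$ be the balls with centre $z_j$ and radii $2^{-j}$ and $5\cdot2^{-j}$. We take $j_0$ so large that the $B_j^*$ are disjoint and close to $0$. With $A_j=B_j^*\setminus B_j$ and $O=\mathbb T^n\setminus\bigcup_jB_j$, put
\[
f=\sum_j2^{jn/2}1_{B_j},\qquad g=1_O+\sum_j2^{jn/2}1_{A_j}.
\]
These functions are integrable and $fg=0$. Below, $|y|$ is the distance to $0$ in $\mathbb T^n$.

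If $2\cdot2^{-j}\le|y|\le4\cdot2^{-j}$, then $B_j-y\subset A_j$, so $w(y)\ge2^{jn}|B_j|\gtrsim1$. If $|y|\ge4\cdot2^{-j_0}$, then $B_{j_0}-y$ misses $B_{j_0}$. The other balls $B_j$ have total measure at most $|B_{j_0}|/3$, so $w(y)\ge\frac23|B_{j_0}|$. This proves the lower bound.

For the upper bound, $1_O$ contributes at most $\|f\|_1$. The remaining terms are
\[
w_{jk}(y)=2^{(j+k)n/2}|B_j\cap(A_k+y)| .
\]
We have $w_{jj}(y)\lesssim2^j|y|$, and $w_{jj}(y)=0$ for $|y|>6\cdot2^{-j}$. So $\sum_jw_{jj}$ is bounded. For $j\ne k$ and $m=\min(j,k)$ we have $w_{jk}(y)\lesssim2^{-|j-k|n/2}$, and $w_{jk}(y)=0$ unless $|y-(z_j-z_k)|\le6\cdot2^{-m}$. For large $j_0$ the last condition forces $|y|\asymp2^{-m/2}$. Each $y$ therefore allows only boundedly many values of $m$, and $\sum_{j\ne k}w_{jk}$ is bounded as well.
\end{proof}

We conclude by showing that Corollary \ref{cor:exponents} is a full classification, already for Gabor multipliers.

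\begin{prop}
Let $\Lambda=\Z^{2d}$. The sets $E_\Lambda(S)$ with $S\in\T$ are exactly $\emptyset$, $\{2\}$ and the subintervals of $[1,\infty]$ containing $1$. Each of them occurs for an operator of rank one.
\end{prop}
\begin{proof}
By Corollary \ref{cor:exponents} there are no other possibilities, and Theorem \ref{thm:counter}(ii) realizes $\{2\}$. The operator with kernel \eqref{eq:zak} has $\T^p$ norm at most $\|\tilde\xi\|_{2p}\|c\|_p\|\tilde\varphi\|_{2p}$. This is clear for $p=1,\infty$ and follows for other $p$ by multilinear interpolation. If $\tilde\xi$ and $\tilde\varphi$ are bounded and non-zero with $\tilde\xi\tilde\varphi=0$, then $\xi\otimes\varphi$ is not $\Lambda$-regular, and Theorem \ref{thm:stable}(b) and (d) give $E_\Lambda(\xi\otimes\varphi)=\emptyset$.

Now let $S=\varphi\otimes\varphi$ with $\tilde\varphi\ge1$. Multiplying \eqref{eq:zak} on both sides by the bounded function $1/\tilde\varphi$ gives an operator with eigenvalues $c(\lambda)$. Hence $\|c\|_p\le\|c\sL S\|_p$ for all $p$, and $S$ is $p$-stable if $\tilde\varphi\in L^{2p}$.

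Conversely, suppose that the upper bound holds. The operator $1_{Q_L}\sL S$ has the same non-zero eigenvalues as the compression of multiplication by $\tilde\varphi^2$ to the span of $\{e_\lambda\}_{\lambda\in Q_L}$. For each $\theta$, the normalized Dirichlet kernels centred at the $L^n$ points $\theta+k/L$ form an orthonormal basis of this span. The diagonal entries of the compression in this basis are the values of the Fej\'er mean of $\tilde\varphi^2$ at those points, and their $\ell^p$ norm is at most $BL^{n/p}$. Averaging over $\theta$ shows that the Fej\'er means are bounded in $L^p$, so $\tilde\varphi\in L^{2p}$. Thus $E_\Lambda(S)=\{p:\tilde\varphi\in L^{2p}\}$, and every interval containing $1$ has this form.
\end{proof}

\end{document}
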